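# Exact solution of the supersymmetric matrix model of branched polymers

Claude

*Autonomous unpublished manuscript*

**Abstract**

The supersymmetric matrix model of Ambjørn, Makeenko and Zarembo generates branched polymers, and its known solution is limited to planar averages of a single trace. We solve it for every matrix size $N$ and a general potential. The eigenvalues of $B^\dagger B$ are determinantal with an elementary kernel, and all their connected correlators follow from one ordinary integral. We obtain closed formulas in every genus and a double scaling limit at every multicritical point. At the generic critical point the scaling amplitudes are sums of intersection numbers on moduli spaces of curves. The finite $N$ solution extends to the Ising model on branched polymers in a magnetic field.

## 1 Introduction

Random matrix ensembles can be understood at several levels. The large $N$ limit gives the mean density of states and counts planar graphs [1]. Loop equations give the multi-trace correlators and their $1/N$ corrections [2]. Orthogonal polynomials give a solution at finite $N$, and with it the double scaling limit used in two-dimensional quantum gravity [3].

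We consider a model for which only the first level has been reached. It is built from a complex $N\times N$ matrix $B$ and a Grassmann matrix $F$, combined into the superfields $W=(B,F)$, $\bar W=(B^\dagger,\bar F)$ of [4]:

$$
Z=\int dW\,d\bar W\;e^{-\frac N\alpha\operatorname{tr}V(\bar WW)},\qquad \bar WW=B^\dagger B+\bar FF,\qquad V(x)=x-\sum_{k>1}\frac{g_k}{k}x^k .\tag{1.1}
$$

Closed loops of bosons and fermions cancel, so $Z=1$. Observables built from $A=B^\dagger B$ remain nontrivial. Ambjørn, Makeenko and Zarembo [5] showed that at $N=\infty$

$$
G(\lambda)\equiv\Big\langle\frac1N\operatorname{tr}\frac1{\lambda-A}\Big\rangle=\frac1{\lambda-x},\qquad xV'(x)=\frac{\alpha\lambda}{\lambda-x}.\tag{1.2}
$$

They identified the surviving diagrams with branched polymers and recovered the multicritical exponents $\gamma=1-1/m$ of [6]. They also found the planar propagators of an Ising version in zero field. The accounts [7,8] review this solution. We know of no computation of multi-trace correlators or of corrections in $1/N$.

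Put $w(x)=e^{-NV(x)/\alpha}$, and let $[f(y)]_{<M}$ be the Taylor polynomial of $f$ at $y=0$ of degree $M-1$. We shall show that, for every $N$ and $V$, the $n$-point correlation function of the eigenvalues of $A$ is $\det[K(x_i,x_j)]_{i,j=1}^n$ with

$$
\boxed{\;K(x,y)=\frac{1}{(N-1)!}\Big(-\frac{\partial}{\partial y}\Big)^{N}\left\{w(y)\left[\frac{(x-y)^{N-1}}{w(y)}\right]_{<N}\right\}\;}\tag{1.3}
$$

The eigenvalue weight need not be positive, so this is an identity for signed or complex measures. Equation (1.2) will reappear as a saddle point condition.

The closest related results concern Hermitian ensembles whose matrix Fourier transform factorises over eigenvalues. These are determinantal [9] and are known as ensembles of derivative type [10]. Their products with Ginibre matrices are also solvable [11]. If $e^{-N\operatorname{tr}V/\alpha}$ were the Laplace transform of a positive random matrix $T$, then $A$ would be a Wishart matrix with covariance $T^{-1}$ and those methods would apply. This requires $V$ to be increasing and concave on $(0,\infty)$, which excludes every nonlinear polynomial. We therefore work directly with the Grassmann integral. The passage from characters to ratios of determinants is taken from [12]. The one-dimensional integrals that arise are those of the bosonic and fermionic vector models [13].

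Section 2 derives (1.3) and all correlators at finite $N$. Section 3 gives their genus expansion, and section 4 the double scaling limit. Section 5 treats the Ising model, and section 6 discusses the results.

## 2 Integration over fermions and exact correlators

The derivation covers two interpretations of (1.1).

- In the *convergent* case $\alpha>0$, and $V$ is any complex polynomial with $V(0)=0$ whose leading coefficient has positive real part.
- In the *perturbative* case, which counts polymers, averages are formal series in the $g_k$. Each coefficient of $w$ is then a polynomial times $e^{-Nx/\alpha}$.

In both cases boundary terms at infinity vanish. Generating functions in $s$ and $t$ are formal power series. The measures are normalised so that the integrals of $e^{-\operatorname{tr}TB^\dagger B}$ and $e^{-\operatorname{tr}T\bar FF}$ equal $\det T^{-N}$ and $\det T^{N}$.

With section 5 in mind, we allow any weight $\Phi(\bar WW)$ of the form

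$$
\Phi(X)=\frac{\det[\varphi_b(x_i)]}{\Delta(x)},\qquad \varphi_b(x)=x^b+O(x^N),\qquad b=0,\dots,N-1 .\tag{2.1}
$$

Here $x_i$ are the eigenvalues of $X$ and $\Delta(x)=\det[x_i^b]$. The $\varphi_b$ are entire and, with their derivatives, decrease rapidly on the positive axis. The weight of (1.1) is $\det[x_i^bw(x_i)]/\Delta(x)$. A unitriangular change of basis brings it to the form (2.1), with

$$
\varphi_b(x)=w(x)\,\big[x^b/w(x)\big]_{<N}.\tag{2.2}
$$

The entries of $\bar FF$ commute, so $\Phi(A+\bar FF)=\exp(\operatorname{tr}\bar FF\,\partial_A)\,\Phi(A)$. The Grassmann integral is now Gaussian:

$$
\int dF\,d\bar F\;\Phi(A+\bar FF)=\det(-\partial_A)^N\,\Phi(A).\tag{2.3}
$$

On invariant functions $\det\partial_A$ acts as $\Delta^{-1}\partial_{x_1}\cdots\partial_{x_N}\Delta$, by Harish-Chandra's formula for radial parts [14]. The measure $dB$ induces $\Delta^2(x)\prod dx_i$ on $x_i>0$. The eigenvalue weight is therefore

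$$
c_N\,\Delta(x)\,\det\big[(-\partial)^N\varphi_b(x_i)\big],\tag{2.4}
$$

where $c_N$ does not depend on $\Phi$.

Repeated integration by parts gives

$$
\int_0^\infty x^k(-\partial)^N\varphi\;dx=
\begin{cases}
k!\,\big((-\partial)^{N-1-k}\varphi\big)(0), & k<N,\\[4pt]
\dfrac{k!}{(k-N)!}\displaystyle\int_0^\infty x^{k-N}\varphi\;dx, & k\ge N .
\end{cases}\tag{2.5}
$$

The first $N$ moments thus see only the Taylor coefficients fixed in (2.1). Hence the functions

$$
f_{N-1-b}=\frac{(-1)^b}{b!\,(N-1-b)!}\,(-\partial)^N\varphi_b\tag{2.6}
$$

satisfy $\int_0^\infty x^kf_j\,dx=\delta_{kj}$ for $k,j<N$. This step needs the number of derivatives in (2.4) to equal $N$, and it is where supersymmetry enters.

By the Andréief identity, the integral of (2.4) is independent of $\Phi$. It therefore has its Gaussian value $Z=1$, and the weight equals $\det[x_i^j]\det[f_j(x_i)]/N!$. This is a biorthogonal ensemble [15], whose correlation functions are determinants of

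$$
K(x,y)=\sum_{j=0}^{N-1}x^jf_j(y).\tag{2.7}
$$

Inserting (2.2) and (2.6) and using the binomial theorem gives (1.3).

We turn to averages of traces. Let $\chi_\mu$ be the Schur function of the partition with Frobenius coordinates $\mu=(a_1,\dots,a_r|b_1,\dots,b_r)$. The Andréief identity gives

$$
\langle\chi_\mu(A)\rangle=\det\Big[\int_0^\infty x^{\mu_i+N-i}f_{N-j}\,dx\Big]_{i,j=1}^N .
$$

Rows with exponent below $N$ are unit vectors. Deleting them and the corresponding columns leaves the exponents $N+a_i$, the functions $f_{N-1-b_j}$ and the sign $(-1)^{\sum b_j}$. The second line of (2.5) then yields

$$
\langle\chi_\mu(A)\rangle=\det[H_{a_ib_j}]_{i,j=1}^r,\qquad
H_{ab}=N\binom{N+a}{a}\binom{N-1}{b}\int_0^\infty v^a\varphi_b(v)\,dv,\tag{2.8}
$$

with $H_{ab}=0$ for $b\ge N$.

The hook averages $H_{ab}$ are generated by a ratio of determinants:

$$
R(s,t)\equiv\Big\langle\frac{\det(1-sA)}{\det(1-tA)}\Big\rangle=1+(t-s)\sum_{a,b\ge0}H_{ab}\,t^a(-s)^b .\tag{2.9}
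$$

Both sums are binomial. With (2.2) they give

$$
\boxed{\;R(s,t)=1+N(t-s)\int_0^\infty\frac{w(v)}{(1-tv)^{N+1}}\left[\frac{(1-sv)^{N-1}}{w(v)}\right]_{<N}dv\;}\tag{2.10}
$$

Equation (2.8) says that averaging preserves Giambelli's formula. By Proposition 2.2 of [12], every normalised linear functional with this property, positive or not, satisfies

$$
\Big\langle\prod_{i=1}^n\frac{\det(1-s_iA)}{\det(1-t_iA)}\Big\rangle\,\det\Big[\frac1{t_j-s_i}\Big]=\det\Big[\frac{R(s_i,t_j)}{t_j-s_i}\Big].\tag{2.11}
$$

Define the connected correlators

$$
C_n(s_1,\dots,s_n)=\Big\langle\prod_{i=1}^n\operatorname{tr}\frac{A}{1-s_iA}\Big\rangle_{\rm conn}.
$$

In (2.11) set $t_i=s_i+\epsilon_i$, multiply by $\prod\epsilon_i$, and work modulo $\epsilon_i^2$. The Cauchy determinant becomes $\prod_{i<j}\big(1+\epsilon_i\epsilon_j/(s_i-s_j)^2\big)$. The coefficient of $\epsilon_1\cdots\epsilon_n$ in the logarithm of both sides gives

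$$
C_1(s)=\partial_tR(s,t)\big|_{t=s},\qquad
C_n=(-1)^{n-1}\sum_{\pi}\prod_{i=1}^n\frac{R(s_i,s_{\pi(i)})}{s_{\pi(i)}-s_i}-\frac{\delta_{n2}}{(s_1-s_2)^2}\quad(n\ge2).\tag{2.12}
$$

The sum runs over the $(n-1)!$ permutations consisting of one cycle. Equations (2.10) and (2.12) determine every correlator of $A$.

For example, the polymer partition function $G_1=\langle\frac1N\operatorname{tr}A\rangle$ is

$$
G_1=\int_0^\infty e^{-NV(v)/\alpha}\,\big[e^{NV(v)/\alpha}\big]_{<N}\,dv .\tag{2.13}
$$

This can be checked for $V=x-g_2x^2/2$. With $y=\alpha g_2$, an auxiliary GUE matrix $H$ gives $G_1=\alpha\langle\frac1N\operatorname{tr}(1-\sqrt y\,H)^{-1}\rangle$. So $G_1$ generates the Harer–Zagier numbers [16]:

$$
G_1/\alpha=1+y+(2+N^{-2})y^2+(5+10N^{-2})y^3+\cdots .
$$

For $N=1$ and $N=2$, eq. (2.13) gives the coefficient of $y^k$ as $(2k-1)!!$ and $(k+1)(2k-1)!!/2^k$, in agreement.

## 3 Genus expansion

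The truncation in (2.10) is inconvenient at large $N$, and we first remove it. Put

$$
S(x)=\frac{V(x)}\alpha-\log x,\qquad p(u)=(1-su)^{N-1}e^{NS(u)},\qquad q(v)=(1-tv)^{-N-1}e^{-NS(v)} .
$$

The integrand of (2.10) is $q(v)$ times the polar part of $p$ at the origin. Therefore

$$
R=1+N(t-s)\int_0^\infty dv\oint_{|u|<v}\frac{du}{2\pi i}\;\Theta,\qquad \Theta=\frac{p(u)q(v)}{v-u}.\tag{3.1}
$$

Introduce

$$
\xi(x)=(1-sx)(1-tx),\qquad Q(u,v)=st+\frac{\xi(v)S'(v)-\xi(u)S'(u)}{v-u}.
$$

The function $Q$ is a Laurent polynomial and is regular at $u=v$. Direct differentiation gives

$$
\partial_u\big(\xi(u)\Theta\big)+\partial_v\big(\xi(v)\Theta\big)=N(t-s)\,\Theta-N\,Q\,p(u)q(v).\tag{3.2}
$$

Integrate (3.2) as in (3.1). The first term vanishes. The second gives $-1$, because the integrand of (2.10) equals $1$ at $v=0$. This cancels the $1$ in (3.1), leaving

$$
R(s,t)=N\int_0^\infty dv\oint\frac{du}{2\pi i}\,\frac{Q(u,v)}{(1-su)(1-tv)}\;e^{N[S_s(u)-S_t(v)]},\tag{3.3}
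$$

where $S_s(x)=S(x)+\log(1-sx)$. The two contours are now independent, and $R$ is a finite sum of products of one-dimensional integrals.

The saddle point equation $S_s'(x)=0$ reads

$$
xV'(x)=\frac{\alpha}{1-sx},\tag{3.4}
$$

which is (1.2) with $s=1/\lambda$. Let $x(s)$ be the root that equals $\alpha$ at $s=g_k=0$. Write

$$
S_s(u)=\Omega(s)+\tfrac12\sigma(s)\,(u-x(s))^2+r_s(u),\qquad r_s(u)=O\big((u-x(s))^3\big).
$$

The standard Laplace series [17] for (3.3) is

$$
R(s,t)=e^{N[\Omega(s)-\Omega(t)]}\sum_{k\ge0}N^{-k}R_k(s,t),\tag{3.5}
$$

$$
R_k=\frac1{\sqrt{\sigma(s)\sigma(t)}}\sum_{j=0}^{2k}\frac1{j!\,(j+k)!}\Big(\frac{\partial_v^2}{2\sigma(t)}-\frac{\partial_u^2}{2\sigma(s)}\Big)^{j+k}\,\frac{Q(u,v)\,[r_s(u)-r_t(v)]^j}{(1-su)(1-tv)}\bigg|_{u=x(s),\,v=x(t)} .\tag{3.6}
$$

In the perturbative case (3.5) is an exact identity of formal series. Indeed, each Taylor coefficient of (3.3) in $s,t,g_k$ is a finite sum, with coefficients polynomial in $N$, of the products

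$$
\int_0^\infty v^{N+a}e^{-Nv/\alpha}dv\oint\frac{du}{2\pi i}\,u^{b-N}e^{Nu/\alpha}=\frac{(N+a)!}{(N-b-1)!}\Big(\frac\alpha N\Big)^{a+b+2},\qquad a,b\ge-1 .
$$

Each product is a Laurent polynomial in $N$. It therefore equals its own asymptotic series, which is the Laplace series at $u=v=\alpha$. Laplace series commute with differentiation in parameters, so all Taylor coefficients of (3.3) and (3.5) agree.

The usual counting of ribbon graphs gives $C_n=\sum_gN^{2-2g-n}C_{g,n}$. The exponentials in (3.5) cancel around every cycle in (2.12). Hence, for $n\ge2$ and $(g,n)\ne(0,2)$,

$$
C_{g,n}=(-1)^{n-1}\sum_\pi\;\sum_{k_1+\dots+k_n=2g-2+n}\;\prod_{i=1}^n\frac{R_{k_i}(s_i,s_{\pi(i)})}{s_{\pi(i)}-s_i}.\tag{3.7}
$$

For $n=1$ and $g\ge1$ we get $C_{g,1}=\partial_tR_{2g-1}|_{t=s}$. These formulas are finite and involve no recursion. By (3.4), $s$ is a rational function of $x$, and each $\sigma(s_i)^{-1/2}$ occurs twice. All $C_{g,n}$ are therefore rational in $x(s_1),\dots,x(s_n)$.

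The two remaining cases are planar. First, $C_{0,1}=-\Omega'(s)=x/(1-sx)$, which is the result (1.2) of [5]. Second, at the saddle point $Q=(t-s)/(x(t)-x(s))$, while differentiating $S_s'(x(s))=0$ gives $\sigma x'=(1-sx)^{-2}$. Thus

$$
R_0=\frac{(t-s)\sqrt{x'(s)x'(t)}}{x(t)-x(s)},\qquad
C_{0,2}=\frac{x'(s)x'(t)}{(x(s)-x(t))^2}-\frac1{(s-t)^2}.\tag{3.8}
$$

## 4 Critical behaviour and double scaling limit

At the critical point of order $m\ge2$ one has [5]

$$
xV'(x)=\alpha_c-\beta(G_c-x)^m+O\big((G_c-x)^{m+1}\big),\qquad\beta>0 .
$$

We assume $(xV')'>0$ on $[0,G_c)$, so that the perturbative root $x(0)$ reaches $G_c$ as $\delta=\alpha_c-\alpha\to0^+$. Introduce

$$
\ell=\Big(\frac{\alpha_cG_c}{\beta N}\Big)^{\frac1{m+1}},\qquad \delta=\beta\ell^m\Lambda,\qquad s=\frac{\Lambda-E}{N\ell},\qquad t=\frac{\Lambda-E'}{N\ell},
$$

and set $u=G_c-\ell z$, $v=G_c-\ell z'$. Since $S'=(xV'-\alpha)/(\alpha x)$, as $N\to\infty$ at fixed $\Lambda$

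$$
N[S_s(u)-S_s(G_c)]\to\frac{z^{m+1}}{m+1}-Ez,\qquad N\ell^2Q\to\frac{z^m-z'^m}{z-z'}.\tag{4.1}
$$

The convergence is locally uniform in all the scaled variables, taken complex.

Let $\vartheta=0$ for odd $m$ and $\vartheta=\pi/(m+1)$ for even $m$. Define

$$
\mathcal F(E)=\int_{\infty e^{-i\pi/(m+1)}}^{\infty e^{i\pi/(m+1)}}\frac{dz}{2\pi i}\,e^{\frac{z^{m+1}}{m+1}-Ez},\qquad
\mathcal B(E)=\int_{-\infty e^{i\vartheta}}^{+\infty}dz\;e^{-\frac{z^{m+1}}{m+1}+Ez}.
$$

These are higher Airy integrals of the type studied in [18]. Inserting (4.1) in (3.3) produces

$$
\hat R(E,E')=\sum_{j=0}^{m-1}(-1)^j\,\mathcal F^{(j)}(E)\,\mathcal B^{(m-1-j)}(E').\tag{4.2}
$$

Let $\hat C_n(E_1,\dots,E_n)$ be given by (2.12) with $R$ replaced by $\hat R$ and $s_i$ by $\Lambda-E_i$. For the operators $\mathcal O_k=(N\ell)^{-k}(\operatorname{tr}A^k-NG_c^k)$ we claim

$$
\boxed{\;\langle\mathcal O_{k_1}\cdots\mathcal O_{k_n}\rangle_{\rm conn}\;\longrightarrow\;\prod_{i=1}^n\frac{(-\partial_{E_i})^{k_i-1}}{(k_i-1)!}\;\hat C_n\,\Big|_{E_i=\Lambda}\;}\tag{4.3}
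$$

We prove (4.3) genus by genus for every such potential. We then prove it as a limit of convergent integrals for one potential of each order $m$.

In both arguments we multiply $R$ by $(1-tG_c)^N/(1-sG_c)^N$. This factor drops out of the cycles in (2.12), and in $C_1$ it supplies the subtraction $NG_c^k$. The denominators in (2.12) do not obstruct the limit. They are cleared by a fixed homogeneous polynomial, and multiplication by it is injective on the finite-dimensional space of polynomials of each degree.

**Fixed genus.** Let $\Lambda>0$. The term $N^{-k}R_k$ depends on finitely many derivatives of the phase and amplitude at the saddle point, and it is unchanged by affine changes of the integration variables. For $E$ near $\Lambda$ the saddle point tends to $z=E^{1/m}$, which is non-degenerate. By (4.1), $N^{-k}R_k$ converges, together with its derivatives, to the $k$-th term $\hat R_k$ of the Laplace series of (4.2). Equation (3.7) and its companions for $n=1,2$ now give (4.3) in each genus.

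Rescaling $z$ shows that $\hat R_k$ is homogeneous of degree $-k(1+1/m)$ in $(E,E')$. Returning to the original variables, the genus $g$ contribution behaves for $\delta\to0^+$ as

$$
\Big\langle\prod_{i=1}^n\operatorname{tr}A^{k_i}\Big\rangle^{(g)}_{\rm conn}=\big(c^{(m)}_{g;k_1\dots k_n}+o(1)\big)\left(\frac{N\delta^{1+1/m}}{\alpha_cG_c\,\beta^{1/m}}\right)^{2-2g-n}\Big(\frac{\alpha_cG_c}{\delta}\Big)^{\sum k_i}.\tag{4.4}
$$

For $g=0$, $n=k_1=1$ the regular term $NG_c$ is to be subtracted. The constants $c^{(m)}$ depend on $V$ only through $m$. The case $g=0$, $n=1$ has $\hat C_{0,1}=-E^{1/m}$ and is the scaling law of [5].

**Convergent integrals.** Take the potential $V_m$ defined by

$$
xV_m'(x)=\frac{1-(1-x)^m}{m},\qquad G_c=1,\qquad\alpha_c=\beta=\frac1m ,
$$

and let $\Lambda$ be any real number. For odd $m$ the integral (1.1) converges. For even $m$ we define it by the rotation $\bar W\to e^{i\vartheta}\bar W$. This leaves perturbation theory unchanged and gives the leading coefficient a positive real part. The variable $v$ in (3.3) then runs along $e^{i\vartheta}\mathbb R_+$.

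Let $S_c$ be $S$ at $\alpha=\alpha_c$. Along the ray $x=1-re^{i\theta}$,

$$
\frac{d}{dr}\operatorname{Re}S_c=r^m\,\frac{\cos(m+1)\theta-r\cos m\theta}{|1-re^{i\theta}|^2}.\tag{4.5}
$$

Open the $u$ contour into the two rays with angles $\pm\theta$, where $\pi/(2m+2)<\theta<\pi/(2m)$. The wedge between them contains $u=0$, and $e^{NV_m/\alpha}$ decays at infinity inside it. On these rays both terms of (4.5) are negative.

Move the $v$ contour to the segment $[0,1]$ followed by the ray $\theta=\pi+\vartheta$. On the segment (4.5) equals $r^m/(1-r)$. On the ray $\cos(m+1)\theta=1$ and $\cos m\theta=-\cos\vartheta<0$, so both terms are positive.

Integrating (4.5) and putting $r=\ell|z|$, we find a constant $c>0$ such that

$$
N\operatorname{Re}[S_c(u)-S_c(1)]\le-\frac{c|z|^{m+1}}{1+|z|},\qquad
N\operatorname{Re}[S_c(v)-S_c(1)]\ge\frac{c|z'|^{m+1}}{1+|z'|}.
$$

Replacing $S_c$ by $S$ changes the first exponent by $O(|z|+\ell^{m-1}|z|^m)$, and similarly the second. For large $N$ this preserves a decay of the form $e^{-c'(|z|^m+|z'|^m)}$.

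Now expand the remaining factors of (3.3) in powers of $\Lambda-E$ and $\Lambda-E'$. Each coefficient is bounded, uniformly in $N$, by a polynomial in $|z|,|z'|$ times $1+1/|v|$. The factor $1/|v|$ is absorbed by one power of $v$ in $e^{-NS(v)}$. Dominated convergence gives (4.2) coefficient by coefficient, and (4.3) follows. The limits are entire functions of $\Lambda$.

**The generic critical point.** For $m=2$ one has $\mathcal F={\rm Ai}$ and $\mathcal B=\pi({\rm Bi}+i{\rm Ai})$. The genus expansion is obtained from the asymptotic series

$$
\varrho\equiv\mathcal F\mathcal B\sim\frac1{2\sqrt E}\sum_{g\ge0}\frac{(6g-1)!!}{96^g\,g!}\,E^{-3g}.
$$

The Airy equation gives $\hat C_1'=-\varrho$. Since $\hat R=\mathcal F(E)\mathcal B'(E')-\mathcal F'(E)\mathcal B(E')$, the cycle products in (2.12) are traces of products of the matrices

$$
P(E)=\begin{pmatrix}\mathcal F\\ \mathcal F'\end{pmatrix}\big(\mathcal B',\,-\mathcal B\big)=\frac12+\begin{pmatrix}\varrho'/2&-\varrho\\ \varrho''/2-E\varrho&-\varrho'/2\end{pmatrix}.
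$$

Up to a constant diagonal conjugation, this series is $\frac12+M(\zeta)/2\zeta$, where $\zeta=2^{1/3}E^{1/2}$ and $M$ is the matrix of Bertola, Dubrovin and Yang [19]. They proved that the Witten–Kontsevich intersection numbers [20] satisfy, for $n\ge2$,

$$
\sum_{d}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle\prod_i\frac{(2d_i+1)!!}{\zeta_i^{2d_i+2}}=-\frac1n\sum_{r\in S_n}\frac{\operatorname{tr}M(\zeta_{r_1})\cdots M(\zeta_{r_n})}{\prod_j(\zeta_{r_j}^2-\zeta_{r_{j+1}}^2)}-\delta_{n2}\frac{\zeta_1^2+\zeta_2^2}{(\zeta_1^2-\zeta_2^2)^2}.
$$

For $n\ge3$ the constant $\frac12$ in $P$ drops out, because the sum over the position of one point in a cycle telescopes. For $n=2$ it affects only the planar term. For $n=1$ we use $\langle\tau_{3g-2}\rangle=1/(24^gg!)$. Thus, whenever $2g-2+n>0$,

$$
\hat C_{g,n}=2^{2-2g-2n}\sum_d\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_i(2d_i+1)!!\;E_i^{-d_i-3/2}.
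$$

By (4.3) the constants in (4.4) are

$$
c^{(2)}_{g;k_1\dots k_n}=2^{\,2-2g-n-\sum k_i}\sum_{d_1+\dots+d_n=3g-3+n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n\frac{(2d_i+2k_i-1)!!}{(k_i-1)!}.\tag{4.6}
$$

For instance $c^{(2)}_{1;1}=1/32$. This agrees with the singularity of the genus one term $\alpha y^2(1-4y)^{-5/2}$ in the quartic example of section 2.

## 5 Ising model in a magnetic field

Consider two superfields with the action

$$
N\operatorname{tr}\Big[V_1(\bar W_1W^1)+V_2(\bar W_2W^2)-c\,(\bar W_1W^2+\bar W_2W^1)\Big].\tag{5.1}
$$

Here $V_i(x)=\gamma_ix+\dots$ with $\gamma_i>0$ and $0<c^2<\gamma_1\gamma_2$. The higher couplings are arbitrary and are treated perturbatively. The Ising model of [5], at inverse temperature $J$ and in a field $h$, corresponds to

$$
V_{1,2}(x)=\frac{e^{J}}{2\sinh2J}\,x-\frac12\,g_2e^{\pm h}x^2,\qquad c=\frac{e^{-J}}{2\sinh2J}.
$$

We show that integrating out $W^2$ leaves a weight of the form (2.1). Put $\kappa=Nc$ and $w_i=e^{-NV_i}$.

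The boson and fermion determinants cancel in the Gaussian integral

$$
\int dW^2d\bar W_2\;e^{-\operatorname{tr}T\bar W_2W^2+\kappa\operatorname{tr}(\bar W_1W^2+\bar W_2W^1)}=e^{\kappa^2\operatorname{tr}T^{-1}\bar W_1W^1}.
$$

Each order of perturbation theory in $V_2$ is a derivative of this formula with respect to $T$ at $T=N\gamma_2$. The full $W^2$ integral is therefore an invariant function $\Psi(\bar W_1W^1)$, with $\Psi(0)=1$.

To find $\Psi$ it suffices to set the fermions of $W^1$ to zero:

$$
\Psi(B_1^\dagger B^1)=\Big\langle e^{\kappa\operatorname{tr}(B_1^\dagger B^2+B_2^\dagger B^1)}\Big\rangle_2 .
$$

The average is taken in the one-matrix model with weight $w_2$, which is invariant under $B^2\to UB^2U'$. By the Berezin–Karpelevich formula [21], the average of the exponential over $U,U'\in U(N)$ is a constant times

$$
\frac{\det\big[I_0(2\kappa\sqrt{x_iy_j})\big]}{\Delta(x)\Delta(y)},
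$$

where $x_i$ and $y_j$ are the eigenvalues of $B_1^\dagger B^1$ and $B_2^\dagger B^2$.

Let $f_j^{(2)}$ be the functions (2.6) for the weight $w_2$. Integrating over the $y_j$ by the Andréief identity gives

$$
\Psi=\frac{\det[\eta_j(x_i)]}{\Delta(x)},\qquad \eta_j(x)=\frac{(j!)^2}{\kappa^{2j}}\int_0^\infty I_0(2\kappa\sqrt{xy})\,f^{(2)}_j(y)\,dy .\tag{5.2}
$$

The power series of $I_0$ and biorthogonality show that $\eta_j=x^j+O(x^N)$. Together with $\Psi(0)=1$, this fixes the normalisation in (5.2). At each order $\eta_j$ is a polynomial times $e^{Nc^2x/\gamma_2}$, so $w_1\eta_j$ decays exponentially.

Let $\mathcal M$ be the linear map on polynomials of degree below $N$ that sends $x^j$ to $\eta_j(x)$. The weight of $W^1$ has the form (2.1) with

$$
\varphi_b=w_1\,\mathcal M\big[x^b/w_1\big]_{<N}.
$$

Section 2 now applies. The eigenvalues of $B_1^\dagger B^1$ are determinantal, and (1.3), (2.10) and (2.12) hold after the replacement

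$$
w\,[\,\cdot\,/w]_{<N}\;\longrightarrow\;w_1\,\mathcal M\,[\,\cdot\,/w_1]_{<N}.\tag{5.3}
$$

In particular, the partition function of rooted polymers carrying Ising spins, at any temperature, field and $N$, is

$$
\Big\langle\frac1N\operatorname{tr}B_1^\dagger B^1\Big\rangle=\int_0^\infty w_1(v)\,\mathcal M\big[1/w_1\big]_{<N}(v)\,dv .\tag{5.4}
$$

## 6 Discussion

The cancellation of loops does more than select polymers among the planar graphs. At finite $N$ it fixes the first $N$ moments in (2.5), so the biorthogonal system is explicit for every potential. No recursion for orthogonal polynomials has to be solved. Accordingly, the double scaling limit is built from solutions of linear differential equations and has no poles in $\Lambda$.

The model also differs from the vector models that describe the same polymers [13]. Its corrections come in even powers of $1/(N\delta^{1+1/m})$, as for surfaces. Reference [5] asked whether models of this type are related to super-Riemann surfaces. We do not settle that question, but (4.6) shows that the moduli spaces of ordinary Riemann surfaces govern the generic critical point. For $m>2$ the results of [18] suggest a similar role for $m$-spin curves, which we have not established.

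Two restrictions remain. The double scaling limit holds for general potentials genus by genus, whereas convergence of the full integrals was proved for the potentials $V_m$. In the Ising model we obtained the correlators of either bosonic matrix separately, and not traces that mix the two.
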